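\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\Var{\operatorname{Var}}
\newcommand\R{\mathbb R}
\newcommand\cL{\mathcal L}
\newcommand\cG{\mathcal G}
\newcommand\QED{\hfill QED}

\begin{document}
\title{Boundary Value Problems for Evolution PDEs of Arbitrary Order\\ with Rough Variable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\vskip .1in

Linear evolution equations of arbitrary order, all of whose coefficients depend on $x$, are solved on the half line under general boundary conditions. The leading coefficient need only have bounded variation, and the equation may be dispersive in some regions and dissipative in others. The other coefficients are complex and satisfy Morrey conditions; in particular the potential need not decay. We prove: (a) Existence, uniqueness and the sharp trace estimates for $L^2$ initial data. (b) An integral representation in the complex $k$-plane, free of spectral assumptions. (c) That no weaker condition on the moduli of the lower order coefficients ensures well-posedness in $L^2$.

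\section{Introduction}

Let $n\ge2$ and $D=-i\partial_x$. We study the problem
\begin{gather}
iq_t=\cL q,\qquad \cL=\sum_{j=0}^n a_j(x)D^j,\qquad x>0,\quad 0<t<T, \label{pde}\\
q(x,0)=q_0(x),\qquad B_rq(\cdot,t)=g_r(t),\quad r=1,\dots,N. \label{data}
\end{gather}
The $B_r$ are {\it any} $N$ independent linear forms in $q,Dq,\dots,D^{n-1}q$ at $x=0$, with constant complex coefficients. We write them in echelon form,
\[
B_ry=D^{m_r}y(0)+\sum_{j<m_r}b_{rj}D^jy(0),\qquad 0\le m_1<\dots<m_N\le n-1 .
\]
We make two assumptions.

\medskip\noindent
(H1) The function $a_n$ is right-continuous and of bounded variation on $[0,\infty)$, and $\inf|a_n|>0$. If $n$ is even then $\Im a_n\le0$, and if $n$ is odd then $a_n$ is real. The ratio $a_n(x)/a_n(x-)$ is never a negative real number.

\medskip\noindent
(H2) For $0\le j\le n-1$, with the supremum taken over intervals $I\subset[0,\infty)$,
\begin{equation}
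[a_j]_j:=\sup_{|I|\ge1}|I|^{-\theta_j}\int_I|a_j|\,dx<\infty,\qquad \theta_j=1-\frac j{n-1}. \label{morrey}
\end{equation}

Thus $a_{n-1}\in L^1$, whereas $a_0$ is only uniformly locally integrable. For even $n$ we take $N=n/2$. For odd $n$, (H1) forces $a_n$ to have constant sign, and we take $N=(n+\operatorname{sgn}a_n)/2$. Particular cases are:

(i) the Schr\"odinger equation $iq_t+q_{xx}+u(x)q=0$, with $u$ complex and uniformly locally integrable;

(ii) the equation $q_t+q_{xxx}+u(x)q=0$, for the same class of $u$;

(iii) the interface problems $iq_t=a_n(x)D^nq$, with $a_n$ a step function satisfying (H1).

\paragraph{A. Constant Coefficients}\ \

The unified transform of Fokas [2] represents the solution of a half-line problem by contour integrals in the complex $k$-plane. The unknown boundary values are eliminated through a global relation. The Sobolev spaces appropriate for the boundary data are known from [3]--[5], among other works. For $L^2$ initial data, the $j$th spatial derivative has time regularity
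\[
\beta_j=\frac{n-1-2j}{2n}\in\Big(-\frac12,\frac12\Big),\qquad 0\le j\le n-1 .
\]

\paragraph{B. Variable Coefficients}\ \

Fokas [1] derived formulas for the Dirichlet and Neumann problems for (i). There $u$ is real, $(1+x^2)u\in L^1$, the data are smooth and decaying, and existence of the solution is assumed. Treharne and Fokas [6] treated a third order equation with a space dependent coefficient, by an analysis designed to extend to higher orders. Farkas and Deconinck [7] obtained rigorous formulas for second order dissipative equations in which all the coefficients vary. Time dependent coefficients are treated in [8].

The closest results on well-posedness concern the full line. Burq and Planchon [9] proved the sharp smoothing estimate for $n=2$ with a real leading coefficient of bounded variation, and showed that it can fail for rougher coefficients. For smooth coefficients, integral conditions on the lower order terms go back to Takeuchi and Mizohata, see [10] for $n=2$ and [11] for $n=3$. For $n=4$ the exponents $\theta_j$ occur in the conditions of Mizuhara and Tarama [12]. Smoothing estimates for arbitrary order, with smooth coefficients subject to decay conditions, are proved in [13].

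To our knowledge, neither well-posedness nor a solution formula has been established for dispersive equations of order $n\ge3$ with a general leading coefficient of bounded variation. The same applies to the full class (H2).

\paragraph{C. Main Results and Organization of the Paper}\ \

By a {\it solution} we mean a function $q\in C([0,T];L^2(0,\infty))$ such that
\[
D^jq\in C_b\big([0,\infty)_x;H^{\beta_j}(0,T)\big),\qquad 0\le j\le n-1,
\]
the conditions \eqref{data} hold, and equation \eqref{pde}, divided by $a_n$, holds in the sense of distributions. Let $L$ be the operator $\cL$ with domain
\[
\{y\in L^2\cap W^{n,1}_{\rm loc}[0,\infty):\ \cL y\in L^2,\ B_1y=\dots=B_Ny=0\}.
\]
For $\gamma>0$ put $\Omega_\gamma=\{k:\ 0<\arg k<\pi/n,\ \Im k^n>\gamma\}$, and orient $\partial\Omega_\gamma$ so that $\Re k^n$ increases. The base functions are solutions of
\begin{equation}
\cL\psi=k^n\psi. \label{ode}
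\end{equation}

\paragraph{Theorem 1.1} {\it Assume (H1) and (H2). There is $\gamma_0>0$ for which the following hold.

(a) For $k\in\Omega_{\gamma_0}$ the $L^2$ solutions of \eqref{ode} have a basis $\psi_0,\dots,\psi_{N-1}$, analytic in $k$ and given by the convergent series of Proposition 2.2. The $N\times N$ matrix $\Delta(k)=(B_r\psi_l)$ is invertible.

(b) The operator $-iL$ generates a $C_0$-semigroup on $L^2(0,\infty)$.

(c) For every $T>0$, $q_0\in L^2(0,\infty)$ and $g_r\in H^{\beta_{m_r}}(0,T)$, the problem \eqref{pde}, \eqref{data} has exactly one solution, and
\begin{equation}
\sup_{0\le t\le T}\|q(\cdot,t)\|_{L^2}+\sum_{j=0}^{n-1}\sup_{x\ge0}\|D^jq(x,\cdot)\|_{H^{\beta_j}(0,T)}
\le C_T\Big(\|q_0\|_{L^2}+\sum_{r=1}^N\|g_r\|_{H^{\beta_{m_r}}(0,T)}\Big). \label{main}
\end{equation}

(d) Let $\psi_N,\dots,\psi_{n-1}$ be a basis of the solutions of \eqref{ode} on which all the $B_r$ vanish. Define $\psi_l^*$ by the linear system $\sum_l\psi_l^*D^j\psi_l=\delta_{j,n-1}/a_n$, $0\le j\le n-1$, and put $\hat g_r(k)=\int_0^Te^{ik^nt}g_r(t)\,dt$. Then for every $\gamma>\gamma_0$,
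\begin{gather}
q(x,t)=\frac1{2\pi}\int_{\partial\Omega_\gamma}e^{-ik^nt}\,\hat q(x,k)\,nk^{n-1}\,dk, \label{rep}\\
\hat q(x,k)=\sum_{l<N}\psi_l(x,k)\Big[(\Delta^{-1}\hat g)_l+\int_0^x\psi_l^*q_0\,d\xi\Big]
-\sum_{l\ge N}\psi_l(x,k)\int_x^\infty\psi_l^*q_0\,d\xi. \label{qhat}
\end{gather}
For $0\le j\le n-1$ the integral \eqref{rep}, differentiated $j$ times in $x$, converges in $H^{\beta_j}(0,T)$ uniformly for $x\ge0$.}

\medskip
The next result shows that (H2) is the weakest possible condition on $|a_0|,\dots,|a_{n-1}|$. Let $\mathcal D_c$ be the space of functions in $H^n(0,\infty)$ with bounded support on which all the $B_r$ vanish.

\paragraph{Theorem 1.2} {\it Let $a_n\equiv\pm1$ and $0\le j\le n-1$. Let $h\ge0$ be locally integrable on $[0,\infty)$, with $[h]_j=\infty$. Then there is a locally bounded function $a$ with $|a|\le h$ such that no extension of $-i(a_nD^n+aD^j)|_{\mathcal D_c}$ generates a $C_0$-semigroup on $L^2(0,\infty)$.}

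\medskip
Section 2 constructs the base functions. Section 3 contains the main step, a bound on the Green's matrix which is uniform in $\Omega_{\gamma_0}$. Theorem 1.1 is proved in section 4, where we also show that the Dirichlet formula of [1] needs a correction when the Dirichlet operator has bound states. Theorem 1.2 is proved in section 5, and section 6 discusses the scope of the results. The appendix proves a maximal inequality, which replaces the completeness relation used in [1].

\section{The Base Functions}

Let $0<\arg k<\pi/n$. We write
\begin{gather*}
\lambda=k^n=\tau+i\gamma=K^ne^{i\alpha},\qquad K=|k|,\qquad \delta=\gamma K^{1-n},\qquad s=(|\tau|+\gamma)^{1/n},\\
\rho=1/a_n,\qquad \sigma=\rho^{1/n},\qquad w(x)=\int_0^x|\sigma|\,d\xi,\qquad \omega=e^{2\pi i/n},
\end{gather*}
where $0\le\arg\sigma\le\pi/n$. The functions $\rho$, $\sigma$ have bounded variation and are bounded away from zero. Since $0\le s^n-K^n\le\gamma$, we have $0\le s-K\le\delta\le K$. The constants $c,C>0$ do not depend on $k$. Vector indices run from $0$ to $n-1$.

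The roots of $a_n(x)\kappa^n=\lambda$ are $\kappa_l(x)=k\sigma(x)\omega^l$. They satisfy
\begin{equation}
\Im\kappa_l\ge c\delta\quad(l<N),\qquad \Im\kappa_l\le-c\delta\quad(l\ge N). \label{roots}
\end{equation}
The signs follow from $\arg\kappa_l=(\alpha+\arg\rho+2\pi l)/n$. For the size, (H1) gives
\[
\gamma\le\Im\big(a_n\kappa_l^n-a_n(\Re\kappa_l)^n\big)\le CK^{n-1}|\Im\kappa_l| .
\]

\medskip\noindent (a) {\it The First Order System}

Put $U[y]=(K^{-j}D^jy)_{0\le j<n}$. The equation $(\cL-\lambda)y=f$ is equivalent to
\begin{equation}
U'=iKAU+PU+iK^{1-n}\rho f\,e_{n-1}, \label{sys}
\end{equation}
where $e_{n-1}$ is the last coordinate vector and
\[
AU=(U_1,\dots,U_{n-1},e^{i\alpha}\rho U_0),\qquad PU=-i\rho\Big(\sum_{j<n}K^{j+1-n}a_jU_j\Big)e_{n-1}.
\]
For $j\le n-2$ and $\gamma\ge1$ we have
$K^{j+1-n}(1+1/\delta)^{\theta_j}=(K^{1-n}+\gamma^{-1})^{\theta_j}\le2\gamma^{-1/n}$.
Hence for every interval with $|I|\le1/\delta$,
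\begin{equation}
\int_I|P|\,dx\le\|\rho\|_\infty\Big(\int_I|a_{n-1}|\,dx+2\gamma^{-1/n}\sum_{j\le n-2}[a_j]_j\Big). \label{small}
\end{equation}
We therefore divide $[0,\infty)$ into consecutive intervals $I$ of length $1/\delta$, and set
\[
\|U\|_*=\sum_I\sup_I|U| .
\]

The system is diagonalized by $Y=MU$, where
\[
Y_l=\frac1n\sum_j(K/\kappa_l)^jU_j,\qquad U_j=\sum_l(\kappa_l/K)^jY_l,\qquad KMA=\operatorname{diag}(\kappa_l)M .
\]
We have $|M^{\pm1}|\le C$ and, as measures, $|dM^{\pm1}|\le C|d\rho|$. We write $Y^-=(Y_l)_{l\ge N}$.

\paragraph{Proposition 2.1} Let $U$ be bounded and locally absolutely continuous on an interval $I$. Suppose that $F=U'-iKAU\in L^1(I)$, and put $Q=\sup_I|U|+\|F\|_{L^1(I)}$. Then
\begin{equation}
dY_l=i\kappa_lY_l\,dx+d\nu_l,\qquad |d\nu_l|\le C\big(|U|\,|d\rho|+|F|\,dx\big), \label{modes}
\end{equation}
and, with a sign depending only on $l$ and $k$,
\begin{equation}
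\delta\int_I|Y_l|\,dx+\Var_I\big(e^{\mp isw}Y_l\big)\le CQ. \label{var}
\end{equation}
Moreover, for every scalar $f\in L^1(I)$,
\begin{equation}
\Big|\int_IUf\,dx\Big|\le CQE_I,\qquad E_I:=\max_\pm\ \sup_{I'\subset I}\Big|\int_{I'}e^{\pm isw}f\,dx\Big|, \label{osc}
\end{equation}
where $I'$ runs over intervals. Inequality \eqref{osc} also holds for row vectors $U$, with $F=U'+iKUA$.

\paragraph{Proof} The product rule gives \eqref{modes}, with $d\nu=dM\,U+MF\,dx$. Using an integrating factor, we deduce that $d|Y_l|=-\Im\kappa_l\,|Y_l|\,dx+d\tilde\nu_l$ with $|d\tilde\nu_l|\le|d\nu_l|$. Since $\Im\kappa_l$ has constant sign,
\begin{equation}
\int_I|\Im\kappa_l|\,|Y_l|\,dx\le CQ. \label{damp}
\end{equation}
By \eqref{roots}, this bounds the first term of \eqref{var}.

As $x$ varies, $\arg\kappa_l(x)$ stays in an arc of length $\pi/n\le\pi/2$. It therefore stays at distance at least $\pi/4$ from one of the directions $\pi$ and $0$. With the corresponding fixed sign, $\big|\kappa_l\mp|\kappa_l|\big|\le C|\Im\kappa_l|$. Since $|\kappa_l|=K|\sigma|$ and $|s-K|\le\delta$, it follows that $|\kappa_l\mp sw'|\le C|\Im\kappa_l|$. Now \eqref{modes} and \eqref{damp} bound the second term of \eqref{var}.

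Consequently $U=e^{isw}u_++e^{-isw}u_-$, where $\sup_I|u_\pm|+\Var_Iu_\pm\le CQ$. Integration by parts gives \eqref{osc}. For row vectors, use $Y=UM^{-1}$ and replace $\kappa_l$ by $-\kappa_l$. \QED

\medskip\noindent (b) {\it The Decaying Solutions}

We use the classical integral equation of Birkhoff and Levinson, see [14]. Let $dW=(dM+MP\,dx)M^{-1}$, that is,
\begin{equation}
dW_{lm}=\frac1n\sum_{j<n}\omega^{j(m-l)}\sigma^j\,d(\sigma^{-j})-\frac{i\rho}{n}\,\kappa_l^{1-n}\sum_{j<n}a_j\kappa_m^j\,dx . \label{W}
\end{equation}
For $x\ge X$ define
\[
(\mathcal TY)_l(x)=\begin{cases}
\displaystyle\int_{(X,x]}e^{i\int_\xi^x\kappa_l}\,\big(dW(\xi)Y(\xi)\big)_l,& l<N,\\[3mm]
\displaystyle-\int_{(x,\infty)}e^{i\int_\xi^x\kappa_l}\,\big(dW(\xi)Y(\xi)\big)_l,& l\ge N.
\end{cases}
\]

\paragraph{Proposition 2.2} Let $X$ and $\gamma_0$ be sufficiently large, $k\in\Omega_{\gamma_0}$, and $m<N$. Then the series
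\[
Y=\sum_{p\ge0}\mathcal T^p\big(e^{i\int_X^x\kappa_m}e_m\big)
\]
converges uniformly for $x\ge X$, and $\psi_m=\sum_lY_l$ solves \eqref{ode} there. Continue $\psi_m$ to $[0,X]$ by Picard iteration. The functions $\psi_0,\dots,\psi_{N-1}$ are independent and analytic in $k$, and $U[\psi_m]\in W^{1,1}(0,\infty)$.

\paragraph{Proof} By \eqref{roots}, the exponentials in $\mathcal T$ are bounded by $e^{-c\delta|x-\xi|}$. Hence, by \eqref{small}, for functions on $[X,\infty)$,
\[
\|\mathcal TY\|_*\le C\int_{(X,\infty)}|Y|\,|dW|\le C\Big(\Var_{(X,\infty)}\rho+\int_X^\infty|a_{n-1}|\,dx+\gamma_0^{-1/n}\Big)\|Y\|_*\le\frac12\|Y\|_* .
\]
So the series converges in $\|\cdot\|_*$, uniformly in $k$. Its terms are analytic in $k$ by \eqref{W}. The sum is right-continuous and satisfies $dY=i\operatorname{diag}(\kappa_l)Y\,dx+dW\,Y$.

Put $U=M^{-1}Y$. Since $dY=dM\,U+M(x-)\,dU$, we find $M(x-)\,dU=M(iKA+P)U\,dx$. Thus $U$ is locally absolutely continuous and solves \eqref{sys} with $f=0$. The bound $\|U\|_*<\infty$ and \eqref{small} give $U\in W^{1,1}$. Independence follows from $Y_l(X)=\delta_{lm}$ for $l<N$. \QED

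\section{Uniform Estimates in the Complex $k$-Plane}

\subsection{The Principal Part}

The variation of $\rho$ is not small, so the preceding iteration gives no uniform bound on the whole half line. We obtain one from a monotone flux and Gronwall's inequality. For $n=2$ and real $\rho$ these ingredients were used in [9]. Here we must also control the evanescent modes created at the jumps and at the boundary, which we do by compactness.

\paragraph{Proposition 3.1} There are $K_1,C_1$, depending only on $n$, $a_n$ and the $m_r$, such that for $K\ge K_1$, $0<\alpha<\pi$ and $U\in W^{1,1}(0,\infty)$,
\begin{equation}
\|U\|_*\le C_1\Big(\|U'-iKAU\|_{L^1}+\sum_r|U_{m_r}(0)|\Big). \label{apriori}
\end{equation}

\paragraph{Proof} Put $F=U'-iKAU$. By \eqref{var},
\[
\|U\|_*\le C\sum_l\big(\delta\|Y_l\|_{L^1}+\Var|Y_l|\big)\le C\big(\sup|U|+\|F\|_{L^1}\big).
\]
It therefore suffices to prove \eqref{apriori} with $\sup|U|$ on the left. If this fails, there are sequences $K_p\to\infty$, $\alpha_p\to\alpha\in[0,\pi]$ and $U^p\in W^{1,1}$ such that
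\begin{equation}
\sup|U^p|=1,\qquad \|F^p\|_{L^1}+\sum_r|U^p_{m_r}(0)|\to0. \label{contra}
\end{equation}
We pass to subsequences without comment.

\medskip\noindent{\it Step 1. The flux.} Define the real quadratic form
\[
J(U)=\operatorname{sgn}\rho\sum_{j<n}U_{n-1-j}\overline{U_j}\quad(n\text{ odd}),\qquad
J(U)=\Re\Big(e^{-i\alpha}\sum_{j<N}U_{n-1-j}\overline{U_j}\Big)\quad(n\text{ even}).
\]
For $U^p$ we use $\alpha_p$ in this definition. On differentiation the sums telescope, and
\begin{equation}
J(U)'=O(|U||F|)-K\begin{cases}|\rho|\sin\alpha\,|U_0|^2,& n\text{ odd},\\ \Im\rho\,|U_0|^2+\sin\alpha\,|U_N|^2,& n\text{ even}.\end{cases} \label{flux}
\end{equation}
Since $U^p$ vanishes at infinity, we obtain, uniformly in $x$,
\begin{equation}
-o(1)\le J(U^p(x))\le J(U^p(0))+o(1). \label{mono}
\end{equation}

\medskip\noindent{\it Step 2. Local limits.} Given points $x_p\ge0$, consider $z\mapsto U^p(x_p+z/K_p)$. Up to an error $O(\|F^p\|_{L^1})$ these functions are uniformly Lipschitz. They therefore converge locally uniformly to a bounded function $V$. By dominated convergence $V'=iAV$, where $\rho$ is replaced by the limit of $\rho(x_p+z/K_p)$. Since $\rho$ has one-sided limits at every point of $[0,\infty]$, only two models are needed.

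(I) If $x_p=0$, then $V$ is defined for $z\ge0$, the coefficient is the constant $\rho(0)$, and $V_{m_r}(0)=0$ for all $r$. The case of bounded $K_px_p$ is a translate of this one.

(II) If $K_px_p\to\infty$, then $V$ is defined on $\R$, and the coefficient equals $\rho_-$ for $z<z_*$ and $\rho_+$ for $z>z_*$, for some $z_*\in\R$. Either $\rho_-=\rho_+$, or these are the two limits of $\rho$ at a jump.

On a side where the coefficient is a constant $\rho_0$,
\[
V=\sum_lc_le^{i\eta_l(z-z_*)}v(\eta_l),\qquad \eta_l=e^{i\alpha/n}\rho_0^{1/n}\omega^l,\qquad v(\eta)=(1,\eta,\dots,\eta^{n-1}),
\]
with $z_*=0$ in model (I). The coordinates $Y_l$ of $V$ are $c_le^{i\eta_l(z-z_*)}$. By \eqref{roots}, $\Im\eta_l\ge0$ for $l<N$ and $\Im\eta_l\le0$ for $l\ge N$. Boundedness allows only roots with $\Im\eta_l\ge0$ on the right, and only roots with $\Im\eta_l\le0$ on the left.

A real root occurs only if $\sin\alpha=0$ and $\rho_0$ is real. Then $J(V)$ is constant on that side by \eqref{flux}, and it can be evaluated at infinity, where only the real modes survive. For odd $n$ there is one real root $\eta$, with coefficient $c$. For even $n$ real roots occur exactly when $e^{i\alpha}\rho_0>0$. They are $\pm\eta$ with $\eta>0$, their coefficients are denoted $c_\pm$, and one of the two has index $l\ge N$. We find
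\begin{equation}
J=n\operatorname{sgn}\rho_0\,\eta^{n-1}|c|^2\quad(n\text{ odd}),\qquad
J=N\cos\alpha\,\eta^{n-1}\big(|c_+|^2-|c_-|^2\big)\quad(n\text{ even}). \label{Jreal}
\end{equation}

\medskip\noindent{\it Step 3. The flux tends to zero.} Consider model (I). If $V$ contains no mode with $l\ge N$, the boundary conditions say that the polynomial $\sum_{l<N}c_l\zeta^l$ vanishes at the $N$ distinct points $\omega^{m_r}$. Hence $V=0$.

Otherwise some $\eta_l$ with $l\ge N$ is real. For odd $n$ this requires $\rho_0<0$, so $J(V)\le0$. For even $n$ we can write $V=\sum_{l=0}^Nd_le^{i\eta\omega^lz}v(\eta\omega^l)$ with $\eta>0$, and the boundary conditions give
\begin{equation}
\sum_{l=0}^Nd_l\zeta^l=d_N\prod_r(\zeta-\omega^{m_r}),\qquad\text{so that}\qquad |d_0|=|d_N|,\quad |d_l|\le2^N|d_N|. \label{poly}
\end{equation}
Thus $J(V)=0$ by \eqref{Jreal}.

In every case $J(V)\le0$. By \eqref{mono}, $J(U^p(x))\to0$ uniformly in $x$. Therefore {\it every} local limit satisfies $J(V)\equiv0$.

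\medskip\noindent{\it Step 4. The components $Y^-$ control $U$.} We claim that there is a constant $C_0$, depending only on $n$ and $\rho$, such that every local limit satisfies
\begin{equation}
\sup|V|\le C_0|Y^-(z)|\quad\text{for all }z. \label{claim}
\end{equation}
At $z=z_*$ the claim is made for both one-sided values of $Y^-$.

In model (I) with $n$ odd, $J=0$ excludes the real mode, so $V=0$ by Step 3. With $n$ even, either $V=0$ or \eqref{poly} holds. In the latter case $|Y^-(z)|\ge|d_N|$, which gives \eqref{claim}.

In model (II), continuity at $z_*$ is a linear relation among the vectors $v(\eta)$ of the modes present on the two sides. There are three cases.

{\it No real mode is present.} By \eqref{Jreal} this is always so for odd $n$. The relation then involves at most $N$ roots in the open upper half plane and at most $n-N$ in the open lower half plane. They are distinct, so $V=0$ by Vandermonde's determinant.

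{\it The order $n$ is even, and real roots exist on exactly one side.} On that side the coefficient is real. On the other side it is not a positive multiple of this value, since there are no real roots, and it is not a negative multiple, by (H1). So its imaginary part is positive. Now \eqref{flux} and $J\equiv0$ give $V_0\equiv0$ on that side, whence $V=0$.

{\it The order $n$ is even, and real roots exist on both sides.} Choose the side which contains $z$, and move its two real modes to the right-hand side of the relation. The remaining $n$ roots have the $n$ distinct arguments $2\pi l/n$, and their moduli lie in a fixed compact subset of $(0,\infty)$. Their Vandermonde matrix thus has a uniformly bounded inverse. Hence all coefficients are bounded by $C(|c_+|+|c_-|)$, where $c_\pm$ belong to the chosen side. By \eqref{Jreal}, $|c_+|=|c_-|\le|Y^-(z)|$. This proves \eqref{claim}.

It follows that
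\begin{equation}
|U^p(x)|\le C_0|Y^{p,-}(x)|+o(1)\quad\text{uniformly in }x, \label{control}
\end{equation}
since otherwise a local limit at points violating \eqref{control} would violate \eqref{claim}.

\medskip\noindent{\it Step 5. Gronwall's inequality.} For $l\ge N$ we integrate \eqref{modes} from infinity. As $\Im\kappa_l<0$, this gives $|Y^p_l(x)|\le|\nu^p_l|\big((x,\infty)\big)$. By \eqref{control},
\[
|U^p(x)|\le\varepsilon_p+C\int_{(x,\infty)}|U^p|\,|d\rho|,\qquad\varepsilon_p\to0 .
\]
The set $\{\xi_1<\dots<\xi_m\}$ has $|d\rho|^{\otimes m}$-measure at most $(\Var\rho)^m/m!$, even if $|d\rho|$ has atoms. Iteration therefore yields $\sup|U^p|\le\varepsilon_pe^{C\Var\rho}$, which contradicts \eqref{contra}. \QED

\subsection{The Full Operator}

We first make $a_{n-1}$ small by the usual gauge transformation. Let $\Phi'\in C_c^\infty(0,\infty)$ and $\Phi(0)=0$. The substitution $q=e^\Phi\tilde q$ leaves $a_n$ and the $B_r$ unchanged. It replaces $a_{n-1}$ by $a_{n-1}-ina_n\Phi'$, and it adds compactly supported integrable functions to the other coefficients. The functions $\psi_l,\psi_l^*$ become $e^{-\Phi}\psi_l,e^{\Phi}\psi_l^*$, and the properties in the last sentence of Proposition 2.2 persist. Since $\beta_j$ decreases with $j$, the solution class and the estimate \eqref{main} are also preserved.

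In proving Theorem 1.1 we may thus assume that $\|a_{n-1}\|_{L^1}$ is as small as we wish. By \eqref{small}, after increasing $\gamma_0$,
\begin{equation}
\int_I|P|\,dx\le c_0:=\frac1{4C_1}\qquad\text{for }|I|\le1/\delta,\quad k\in\Omega_{\gamma_0}. \label{small2}
\end{equation}
Define $(\mathsf BU)_r=U_{m_r}(0)+\sum_{j<m_r}b_{rj}K^{j-m_r}U_j(0)$, so that $(\mathsf BU[y])_r=K^{-m_r}B_ry$.

\paragraph{Proposition 3.2} Let $\gamma_0$ be sufficiently large and $k\in\Omega_{\gamma_0}$. Then Theorem 1.1(a) holds, and every $L^2$ solution of \eqref{ode} satisfies
\begin{equation}
|U[\psi](x)|\le Ce^{-c_0\delta x}\sum_rK^{-m_r}|B_r\psi| . \label{poisson}
\end{equation}
Let $\Psi$ be the matrix with columns $U[\psi_0],\dots,U[\psi_{n-1}]$, and let $\Pi$ be the projection onto the first $N$ coordinates. The Green's matrix
\[
\cG(x,\xi)=\begin{cases}\Psi(x)\Pi\Psi(\xi)^{-1},&\xi<x,\\-\Psi(x)(1-\Pi)\Psi(\xi)^{-1},&\xi>x,\end{cases}
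\]
satisfies
\begin{equation}
|\cG(x,\xi)|\le Ce^{-c_0\delta|x-\xi|}. \label{green}
\end{equation}
The resolvent $R(\lambda)=(L-\lambda)^{-1}$ exists, $\|R(\lambda)\|\le C/\gamma$, and
\begin{equation}
D^jR(\lambda)f(x)=iK^{j+1-n}\int_0^\infty\cG_{j,n-1}(x,\xi)\rho(\xi)f(\xi)\,d\xi,\qquad j<n. \label{res}
\end{equation}

\paragraph{Proof} Let $\phi$ be real and Lipschitz with $|\phi'|\le c_0\delta$, and let $e^\phi U\in W^{1,1}$. We apply \eqref{apriori} to $e^\phi U$. By \eqref{small2}, $\|(P+\phi')e^\phi U\|_{L^1}\le2c_0\|e^\phi U\|_*$. The lower order boundary terms are $O(K^{-1})\|e^\phi U\|_*$. Absorbing both gives
\begin{equation}
\|e^\phi U\|_*\le C\Big(\|e^\phi(U'-iKAU-PU)\|_{L^1}+e^{\phi(0)}|\mathsf BU|\Big). \label{weight}
\end{equation}

Let $\psi\in L^2$ solve \eqref{ode}, and put $U=U[\psi]$. On intervals $I$ of unit length the coefficients are uniformly bounded in $L^1$. With a constant $C_k$ independent of $I$, Gronwall's inequality and the equation give $\sup_I|U|\le C_k\|U\|_{L^1(I)}$ and $\|\psi^{(n)}\|_{L^1(I)}\le C_k\sup_I|U|$. Combined with
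\[
\|\psi^{(j)}\|_{L^1(I)}\le\varepsilon\|\psi^{(n)}\|_{L^1(I)}+C_\varepsilon\|\psi\|_{L^1(I)},\qquad j<n,
\]
these bounds show that $U$ is bounded. So \eqref{weight} applies with $\phi=-c_0\delta x$. It shows that $\psi=0$ if all $B_r\psi=0$. Together with Proposition 2.2, this proves Theorem 1.1(a) and the invertibility of $\Psi$. Taking $\phi(\xi)=-c_0\delta|x-\xi|$ in \eqref{weight} then gives \eqref{poisson}.

Next let $F\in L^1$ be any compactly supported vector function. Then $U=\int\cG(\cdot,\xi)F(\xi)\,d\xi$ lies in $W^{1,1}$, and satisfies $U'=(iKA+P)U+F$ and $\mathsf BU=0$. The same weight gives
\[
\Big|\int\cG(x,\xi)F(\xi)\,d\xi\Big|\le C\int e^{-c_0\delta|x-\xi|}|F(\xi)|\,d\xi ,
\]
which is \eqref{green}. For $f\in L^2$, formula \eqref{res} therefore defines a solution of $(L-\lambda)y=f$, and $\|y\|\le CK^{1-n}\delta^{-1}\|f\|=C\|f\|/\gamma$. We have already shown that $L-\lambda$ is injective. \QED

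\section{The Initial-Boundary Value Problem}

\subsection{Estimates along the Contour}

The bound $\|R(\lambda)\|\le C/\gamma$ does not by itself yield a semigroup. We also need the oscillation of $\cG$. The use of maximal Fourier integrals to control generalized eigenfunctions is familiar from the work of Christ and Kiselev [15].

\paragraph{Proposition 4.1} Let $\gamma>\gamma_0$ and $f\in L^2(0,\infty)$. With $\lambda=\tau+i\gamma$, and with $C$ independent of $\gamma$,
\begin{gather}
\gamma\int_\R\big(\|R(\lambda)f\|^2+\|R(\lambda)^*f\|^2\big)\,d\tau\le C\|f\|^2, \label{sq1}\\
\int_\R|\lambda|^{2\beta_j}\sup_x|D^jR(\lambda)f(x)|^2\,d\tau\le C\|f\|^2,\qquad j<n. \label{sq2}
\end{gather}
If $\psi(\cdot,k)$ is a measurable family of $L^2$ solutions of \eqref{ode}, then
\begin{equation}
\int_\R\Big|\int_0^\infty\psi f\,dx\Big|\,d\tau\le C\|f\|\Big(\sum_r\int_\R|\lambda|^{2\beta_{m_r}}|B_r\psi|^2\,d\tau\Big)^{1/2}. \label{sq3}
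\end{equation}

\paragraph{Proof} Put $s_p=2^p\gamma^{1/n}$ and $\ell_p=s_p^{n-1}/\gamma=2^{np}/s_p$ for $p\ge0$. When $s_p\le s<2s_p$, partition the half line into the intervals $I=w^{-1}[m\ell_p,(m+1)\ell_p)$, $m\ge0$. Since $w$ is bi-Lipschitz, their lengths are comparable to $1/\delta$. Let $E(\tau)^2=\sum_IE_I^2$, with $E_I$ as in \eqref{osc}. On each half line $\pm\tau>0$ we have $K^{1-n}|d\tau|\le C|ds|$. Proposition A.1, applied to $(f/w')\circ w^{-1}$ extended by zero, gives
\begin{equation}
\int_\R K^{1-n}E(\tau)^2\,d\tau\le C\|f\|^2. \label{E}
\end{equation}

Let $H(x)$ be either $\int\cG(x,\xi)f(\xi)\,d\xi$ or $\int\cG(\xi,x)f(\xi)\,d\xi$. As functions of $\xi\ne x$, the columns of $\cG(\xi,x)$ solve $U'=(iKA+P)U$, and the rows of $\cG(x,\xi)$ solve $U'=-U(iKA+P)$. We apply \eqref{osc} on each $I$, splitting at $x$ the interval which contains it. By \eqref{small2} and \eqref{green},
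\[
|H(x)|\le C\sum_Ie^{-c_0\delta\operatorname{dist}(x,I)}E_I .
\]
The Cauchy--Schwarz inequality gives $\sup|H|^2+\delta\|H\|_{L^2}^2\le CE(\tau)^2$. We use this and \eqref{E} in \eqref{res}, with $\rho f$ in place of $f$ for $R$, and with $\bar f$ for $R^*$. Since $\gamma K^{2-2n}=\delta K^{1-n}$ and $|\lambda|^{2\beta_j}=K^{n-1-2j}$, we obtain \eqref{sq1} and \eqref{sq2}.

Similarly, \eqref{osc} and \eqref{poisson} give $|\int\psi f\,dx|\le CE(\tau)\sum_rK^{-m_r}|B_r\psi|$. Now \eqref{sq3} follows from \eqref{E} and the Cauchy--Schwarz inequality. \QED

\subsection{Proof of Theorem 1.1}

Part (a) was proved in Proposition 3.2.

\medskip\noindent{\it The semigroup.} We use two published results. First, a closed operator $\mathcal A$ on a reflexive space is densely defined if $\|(z-\mathcal A)^{-1}\|\le C/z$ for all large real $z$ [16]. Second, a closed densely defined operator $\mathcal A$ on a Hilbert space generates a bounded $C_0$-semigroup if its resolvent exists for $\Re z>0$ and, for every $f$,
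\[
\sup_{\mu>0}\ \mu\int_{\Re z=\mu}\big(\|(z-\mathcal A)^{-1}f\|^2+\|(\bar z-\mathcal A^*)^{-1}f\|^2\big)\,|dz|<\infty .
\]
This is the theorem of Gomilko [17] and of Shi and Feng [18].

For $\mathcal A=-iL-\gamma_0$ we have $(z-\mathcal A)^{-1}=-iR(i(z+\gamma_0))$. Both sets of hypotheses hold, by Proposition 3.2 and \eqref{sq1}. This proves (b). The semigroup $S(t)$ generated by $-iL$ satisfies
\begin{equation}
\|S(t)\|\le Ce^{\gamma_0t},\qquad\int_0^\infty e^{i\lambda t}S(t)q_0\,dt=-iR(\lambda)q_0\quad(\gamma>\gamma_0). \label{lap}
\end{equation}

\medskip\noindent{\it The boundary term.} Fix $\gamma>\gamma_0$. From now on constants may depend on $\gamma$ and $T$. For $|\beta|<1/2$, the space $C_c^\infty(0,T)$ is dense in $H^\beta(0,T)$, and extension by zero is bounded into $H^\beta(\R)$. Thus, writing $\|g\|$ for the sum of the norms of the $g_r$,
\begin{equation}
\sum_r\int_\R|\lambda|^{2\beta_{m_r}}|\hat g_r|^2\,d\tau\le C\|g\|^2. \label{gnorm}
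\end{equation}
Let $\psi=\sum_{l<N}\psi_l(\Delta^{-1}\hat g)_l$, so that $B_r\psi=\hat g_r$. By \eqref{poisson} and \eqref{gnorm},
\begin{equation}
\int_\R\Big(\|\psi\|_{L^2}^2+\sum_{j<n}|\lambda|^{2\beta_j}\sup_x|D^j\psi|^2\Big)d\tau\le C\|g\|^2. \label{bd}
\end{equation}
Hence $q_b(t)=(2\pi)^{-1}\int_\R e^{-i\lambda t}\psi\,d\tau$ is defined by Plancherel's theorem.

Suppose first that $g_r\in C_c^\infty(0,T)$. Then $\psi$ is analytic in $\lambda$, and it decreases faster than any power of $|\lambda|$ in $\Im\lambda\ge\gamma$. So $q_b\in C(\R;L^2)$, and $q_b(t)=0$ for $t\le0$ by Cauchy's theorem. By \eqref{sq3} and duality, $\|q_b(t)\|_{L^2}\le Ce^{\gamma t}\|g\|$. By density, these three properties of $q_b$ hold for all $g$.

\medskip\noindent{\it Existence and the representation.} Put $q=S(t)q_0+q_b$ for $t\ge0$, and $q=0$ for $t<0$. Then $q\in C([0,T];L^2)$ and $q(0)=q_0$. By \eqref{lap}, the Fourier transform in time of $e^{-\gamma t}q$ is $\hat q=\psi-iR(\lambda)q_0$. The last column of $\Psi^{-1}$ is $(K^{n-1}a_n\psi_l^*)_l$, so \eqref{res} shows that $\hat q$ is given by \eqref{qhat}. The integrals there converge absolutely by \eqref{green}. By \eqref{sq2} and \eqref{bd},
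\[
\int_\R|\lambda|^{2\beta_j}\sup_x|D^j\hat q|^2\,d\tau\le C(\|q_0\|+\|g\|)^2,\qquad j<n.
\]
This gives \eqref{main}, and it gives \eqref{rep} with the stated convergence. Each $D^j\hat q$ is continuous in $x$. By dominated convergence, $D^jq$ is continuous in $x$ with values in $H^{\beta_j}(0,T)$. Finally,
\[
D^n\hat q+\sum_{j<n}\rho a_jD^j\hat q=\rho(\lambda\hat q-iq_0),\qquad B_r\hat q=\hat g_r .
\]
Inverting the transform and restricting to $0<t<T$, we obtain the equation and the boundary conditions.

\medskip\noindent{\it Uniqueness.} Let $q$ be a solution with zero data. For $\varphi\in C_c^\infty(0,T)$ put $q_\varphi=\int q\varphi\,dt$. By the definition of a solution, $q_\varphi\in L^2\cap C^{n-1}[0,\infty)$ and $B_rq_\varphi=0$. The equation gives $q_\varphi\in W^{n,1}_{\rm loc}[0,\infty)$ and $\cL q_\varphi=-iq_{\varphi'}\in L^2$. Thus $q_\varphi$ lies in the domain of $L$.

It follows that the time mollifications $q^\varepsilon$ are classical solutions of $i\dot q^\varepsilon=Lq^\varepsilon$ on $(\varepsilon,T-\varepsilon)$. Hence $q^\varepsilon(t)=S(t-t')q^\varepsilon(t')$ for $\varepsilon<t'<t<T-\varepsilon$. Letting $\varepsilon\to0$ and then $t'\to0$ gives $q=0$. \QED

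\paragraph{Remark 4.1} Expand the Cauchy data of $\hat q$ at $x=0$ in terms of those of the $\psi_l$. By \eqref{qhat}, for $l\ge N$ the coefficient of $\psi_l$ is $-\int_0^\infty\psi_l^*q_0\,d\xi$. These $n-N$ identities are the global relations of the problem.

\subsection{The Time-Dependent Schr\"odinger Equation}

Consider equation (i) with $q(0,t)=g(t)$, where $u$ is complex and uniformly locally integrable. Let $\psi$ be the $L^2$ solution of $y''+(u+k^2)y=0$. Let $\varphi$ be the solution with $\varphi(0)=0$, $\varphi'(0)=1$. Then \eqref{rep} becomes
\begin{equation}
q(x,t)=\frac1{2\pi}\int_{\partial\Omega_\gamma}\frac{2ke^{-ik^2t}}{\psi(0,k)}
\Big[\psi(x,k)\Big(\hat g(k)-i\int_0^x\varphi q_0\,d\xi\Big)-i\varphi(x,k)\int_x^\infty\psi q_0\,d\xi\Big]dk. \label{schr}
\end{equation}
The contour is a hyperbola asymptotic to the boundary of the first quadrant.

\paragraph{Example 4.1} The derivation in [1] uses the assertion that $\psi(0,k)\ne0$ for $\Im k>0$. This fails when the Dirichlet operator has a bound state, as it does in Example 2.1 of [1]. There
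\[
u=\frac{2p^2}{\cosh^2p(x-x_0)},\qquad\psi=\frac{k+ip\tanh p(x-x_0)}{k+ip}\,e^{ikx},\qquad p,x_0>0,
\]
and $\psi(0,k)$ vanishes at $k_*=ip\tanh px_0$.

Take $q_0=0$ and a nonzero $g\ge0$ in $C_c^\infty(0,T)$. Let $\Theta(x,k)$ be the integrand of \eqref{schr} at $t=T$. It decreases rapidly in the region $\Im k\ge0$, $\Im k^2\le\gamma$, so
\[
q(x,T)=\frac1{2\pi}\int_\R\Theta\,dk-i\operatorname*{Res}_{k=k_*}\Theta .
\]
Proposition 2.1 of [1] gives only the first term, while the second is a nonzero multiple of $\psi(x,k_*)$. Formula \eqref{schr} includes all such contributions automatically.

\section{Optimality of the Conditions on the Coefficients}

We now prove Theorem 1.2. On each interval $[p,p+1)$, $p=0,1,\dots$, we truncate $h$ at a level which retains at least half of its integral. This preserves $[h]_j=\infty$, so we may assume that $h$ is locally bounded. Write $\epsilon=a_n=\pm1$ and $\cL_a=\epsilon D^n+aD^j$.

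\paragraph{1. The Case $j\le n-2$}\ \

Let $|a|\le h1_{[0,X]}$ and $m\ge1$. We claim that there are a compactly supported $b$ with $|b|\le h1_{(X,\infty)}$, a number $\lambda$ with $\Im\lambda=m$, and $y\in\mathcal D_c$, such that
\begin{equation}
\|y\|>\|(\cL_{a+b}-\lambda)y\|. \label{quasi}
\end{equation}

Suppose not. By density, the reverse inequality then holds on $\mathcal D=\{y\in H^n:B_ry=0\text{ for all }r\}$, for all such $b$ and $\lambda$. The map $\epsilon D^n-\lambda:H^n\to L^2$ is onto and has an $N$-dimensional kernel, so its restriction to $\mathcal D$ has index zero. The map $(a+b)D^j:\mathcal D\to L^2$ is compact. Hence $R_z=(\cL_{a+zb}-\lambda)^{-1}$ exists for $|z|<1$, is analytic in $z$, and has norm at most $1$ on $L^2$. Cauchy's estimate gives
\begin{equation}
\|R_0\,bD^jR_0\|\le1. \label{cauchy}
\end{equation}

Let $I=[x_0,x_0+\ell]$ with $\ell\ge1$ and $x_0\ge X+\ell$. Fix $\chi\in C_c^\infty(-1,2)$ equal to $1$ on $[0,1]$, and choose
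\[
b=h1_I,\qquad\xi=\ell^{1/(n-1)},\qquad\lambda=\epsilon\xi^n+im,\qquad y=e^{i\xi x}\chi\Big(\frac{x-x_0}{\ell}\Big).
\]
Put $f=(\epsilon D^n-\lambda)y$ and $f^*=(\epsilon D^n-\bar\lambda)y$. Since $\xi^{n-p}\ell^{-p}\le1$ for $p\ge1$, both have norm at most $C_m\ell^{1/2}$. The support of $y$ lies in $(X,\infty)$, where $a=0$. So $R_0f=y$ and $R_0^*f^*=y$. By \eqref{cauchy},
\[
\xi^j\int_Ih\,dx=\langle bD^jy,y\rangle=\langle R_0\,bD^jR_0f,f^*\rangle\le C_m^2\ell ,
\]
that is, $\int_Ih\le C_m^2\ell^{\theta_j}$.

We sum this bound over the intervals $[X+2^p,X+2^{p+1}]$. As $\theta_j>0$, we get $\int_0^{X+2\ell}h\le C\ell^{\theta_j}$ for $\ell\ge1$. This covers the intervals with $x_0<X+\ell$. Thus $[h]_j<\infty$, a contradiction which proves the claim.

Starting from $a=0$, apply the claim for $m=1,2,\dots$. After each step replace $a$ by $a+b$, and increase $X$ beyond the supports of $b$ and $y$. In the limit we obtain a coefficient with $|a|\le h$, together with $y_m\in\mathcal D_c$ and $\lambda_m$ such that $\Im\lambda_m=m$ and $\|y_m\|>\|(\cL_a-\lambda_m)y_m\|$. If an extension of $-i\cL_a$ were a generator, the Hille--Yosida bound would give $\|y_m\|\le Cm^{-1}\|(\cL_a-\lambda_m)y_m\|$ for large $m$. This is impossible.

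\paragraph{2. The Case $j=n-1$}\ \

Here $h\notin L^1$, and we use Mizohata's wave packet argument [10]. Take $a=ih$ and $H(x)=n^{-1}\int_0^xh$. Suppose that an extension generates a semigroup, with norm at most $C$ for $t\le1$.

Fix $d>1$. Take a nonzero $\chi\in C_c^\infty$, supported in $(0,1)$ if $\epsilon=1$ and in $(d,d+1)$ if $\epsilon=-1$. For a smooth real function $\phi$ and large $\xi$ put
\[
y=e^{i\xi x-i\epsilon\xi^nt+\epsilon\phi(x)}\chi(x-\epsilon n\xi^{n-1}t),\qquad0\le t\le\frac d{n\xi^{n-1}} .
\]
This function is supported in $0<x<d+1$, and
\[
(i\partial_t-\cL_a)y=i\xi^{n-1}(n\phi'-h)y+O(\xi^{n-2})\quad\text{in }L^2 .
\]
Apply Duhamel's formula, let $\xi\to\infty$, and then let $\phi\to H$ in $H^1(0,d+1)$. The result is
\[
\|e^{\epsilon H}\chi(\cdot-\epsilon d)\|\le C\|e^{\epsilon H}\chi\| .
\]
Hence $e^{H(d)-H(1)}\le C$ for all $d$, which contradicts $h\notin L^1$. \QED

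\section{Discussion}

1. The condition on the jumps in (H1) cannot be omitted. Let $n=2$ and $a_0=a_1=0$. Take $a_2=1$ on $[0,1)$ and $a_2=-1$ on $[1,\infty)$, with the Dirichlet condition. For $k>0$ with $\tan k=-1$, let $y=\sin kx$ on $[0,1]$ and $y=e^{-k(x-1)}\sin k$ for $x>1$. Then $q=e^{-ik^2t}y$ is a solution with $g=0$, and $\|y\|\le C$. However $\|q_x(0,\cdot)\|_{H^{-1/4}(0,T)}\ge ck^{1/2}$, so \eqref{main} fails.

2. Theorem 1.2 concerns conditions on the moduli of the coefficients. Equations outside (H2) may be well posed because of their phases, for example $q_t+q_x+q_{xxx}=0$. Theorem 1.1 does not cover these, and for this reason it does not contain the results of [11], [12].

3. The estimate \eqref{main} is local in time, unlike those of [9]. This is unavoidable, since $a_0\equiv i$ is allowed. The threshold $\gamma_0$ comes in part from a compactness argument, and we do not give an explicit bound for it.

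4. The elliptic problem on the quarter plane, which is also studied in [1], is not considered here.

\appendix
\renewcommand\theequation{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix -- A Maximal Inequality}

For $f\in L^2(\R)$ and an interval $I$ put
\[
\mathcal C_If(s)=\sup_{I'\subset I}\Big|\int_{I'}e^{-isx}f(x)\,dx\Big| ,
\]
the supremum being over bounded intervals. We use two classical theorems, see [19]. The Carleson--Hunt theorem gives $\|\mathcal C_If\|_{L^2(\R)}\le C\|f\|_{L^2(I)}$. The Carleson embedding theorem concerns a measure $\mu$ on the upper half plane with $\mu(Q\times(0,|Q|])\le C_\mu|Q|$ for all intervals $Q$. It states that the Poisson integral $\mathsf Pf$ satisfies $\int|\mathsf Pf|^2d\mu\le CC_\mu\|f\|^2$.

\paragraph{Proposition A.1} Let $s_0>0$ and $s_p=2^ps_0$. For $p\ge0$ let $\mathcal P_p$ be a partition of $\R$ into intervals of length $\ell_p\ge2^p/s_p$. Then, with an absolute constant $C$,
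\begin{equation}
\sum_{p\ge0}\ \sum_{I\in\mathcal P_p}\int_{s_p\le|s|\le2s_p}\mathcal C_If(s)^2\,ds\le C\|f\|^2. \label{max}
\end{equation}

\paragraph{Proof} Let $\chi$ be smooth, supported in $1/4\le|\xi|\le8$, and equal to $1$ for $1/2\le|\xi|\le4$. In the $p$th term write $f=f_p+(f-f_p)$, where $f_p=\chi(D/s_p)f$. By the Carleson--Hunt theorem, the functions $f_p$ contribute at most $C\sum_p\|f_p\|^2\le C\|f\|^2$.

For $s_p\le|s|\le2s_p$ put
\[
v=\frac{1-\chi(D/s_p)}{D-s}\,f\in H^1(\R).
\]
Then $(e^{-isx}v)'=ie^{-isx}(f-f_p)$, so $\mathcal C_I(f-f_p)(s)\le2\sup_I|v|$.

For $1\le|t|\le2$, the function $(1-\chi(\xi))/(\xi-t)-1/(\xi-i)$ and its second derivative are bounded in $L^1(d\xi)$, uniformly in $t$. The inverse Fourier transform of $1/(\xi-i)$ is a one-sided decaying exponential. Hence the inverse transform of $(1-\chi(\xi))/(\xi-t)$ is bounded by $C/(1+x^2)$. Rescaling gives
\[
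|v(x)|\le Cs_p^{-1}\,\mathsf P|f|(x,1/s_p).
\]

Choose a point $x_{p,I}\in\bar I$ at which $\mathsf P|f|(\cdot,1/s_p)$ is largest. The functions $f-f_p$ contribute to \eqref{max} at most $C\int(\mathsf P|f|)^2d\mu$, where $\mu$ places mass $1/s_p$ at each point $(x_{p,I},1/s_p)$. For every interval $Q$,
\[
\mu\big(Q\times(0,|Q|]\big)\le\sum_{p:\ 1/s_p\le|Q|}\frac1{s_p}\Big(2+\frac{|Q|}{\ell_p}\Big)\le6|Q| .
\]
The Carleson embedding theorem completes the proof. \QED

\end{document}
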